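\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Loss}{\mathrm{Loss}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[PINN error bounds for rogue periodic waves]{PINN error bounds for the Chen-Lee-Liu equation: Rogue waves on the periodic background over arbitrarily long times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study physics-informed neural networks (PINNs) for the rogue periodic waves of the Chen-Lee-Liu equation, which Peng, Pu and Chen learned numerically on a short time interval. We show that, once the slope of the solution at one end point is added to the data, a small loss controls the error with a constant independent of the length $T$ of the time interval. The residual is measured only in $L^2$, and no bound on the network is assumed. Then, for rogue periodic waves of every order, we give a class of tanh networks and $O(T\log^2(T/\varepsilon))$ collocation points for which every near-minimizer of the training loss has error $O(\varepsilon)$. The same holds for periodic, soliton and breather waves. Finally, for the first-order rogue wave on a weakly modulated background and an explicit set of interval lengths, we prove that with initial and Dirichlet data alone the best constant grows exponentially in $T$, even if the zero-curvature equation is used as the constraint.
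\end{abstract}

\maketitle

\section{Introduction}

The Chen-Lee-Liu (CLL) equation \cite{CLL}
\begin{equation}\label{cll}
iq_t+q_{xx}+i|q|^2q_x=0
\end{equation}
is an integrable derivative nonlinear Schr\"odinger (NLS) equation which models self-steepening optical pulses. It is gauge equivalent to the Kaup-Newell and Gerdjikov-Ivanov equations. Its solitons, breathers and rogue waves can be obtained from the Darboux transformation (DT) \cite{ZGHZ}.

A rogue wave on a periodic background is called a rogue periodic wave. Peng, Pu and Chen \cite{PPC} constructed such waves of every order for Eq.~\eqref{cll} by a DT of odd order. For the Kaup-Newell equation, rogue waves and other localized waves on elliptic backgrounds are given in \cite{CP,LT}. Rogue waves live on modulationally unstable backgrounds, which makes them hard to compute over long times.

In \cite{PPC} a physics-informed neural network (PINN) \cite{RPK} was trained on the first-order rogue periodic wave, with an $L^2$ error of about $6\times10^{-3}$ on $[-12,12]\times[-1.5,1.5]$. The accuracy deteriorated on longer time intervals. The authors left large domains as an open problem and suggested the Lax equation as a possible constraint. Later work introduced time-marching networks \cite{LC} and Lax pair informed networks \cite{PC}, reconstructed NLS waves between two gauges \cite{Eh}, and reached errors below $10^{-6}$ for the Peregrine wave \cite{CA}. These accuracies are numerical observations on fixed domains.

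Rigorous PINN estimates are known for several other dispersive equations. Bai, Koley, Mishra and Molinaro \cite{BKMM} treat the KdV-Kawahara, Camassa-Holm and Benjamin-Ono equations; their KdV constant, for example, is exponential in $T$ and depends on derivatives of the trained network. Alejo et al.\ \cite{Al} treat the NLS equation with a power nonlinearity on a fixed time interval, assuming bounds on the network and smallness of the differentiated residual; see \cite{FMV} for generalized KdV equations. The idea of deriving PINN estimates from unique continuation is due to Mishra and Molinaro \cite{MM}, who applied it to four linear equations. Lee \cite{Lee} studies how an integral constraint changes the dependence on $T$ for a reaction-diffusion equation with an unstable mean. We know of no PINN error bound for a derivative NLS equation, and of none for rogue waves that is uniform in time.

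In this paper we prove such a bound. The loss uses the data of \cite{PPC} and one more boundary trace, namely $q_x$ at one end point. The squared error is then at most a constant times the loss, where neither the constant nor the required smallness of the loss depends on $T$ or on the network (Theorem \ref{main}). Consequently, rogue periodic waves of every order are determined to any accuracy by a training problem whose size is almost linear in $T$ (Theorem \ref{net}). Without the additional trace the constant can be exponential in $T$ (Theorem \ref{dir}).

The paper proceeds as follows. Sec.~2 defines the networks and the loss. Sec.~3 shows that the exact waves are bounded and analytic in a fixed complex neighbourhood of the real plane. Sec.~4 states and proves the error estimates, and Sec.~5 discusses their scope.

\section{The PINN method with one additional boundary trace}

After a translation, the domain is $Q=I\times[0,T]$ with $I=[0,L]$ and $L,T\ge1$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(I)$, and a bar for complex conjugation. Let $q$ be a smooth solution of Eq.~\eqref{cll} and let $p$ be a network, or any smooth function on $Q$. The error and the residual are
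\[
u=p-q,\qquad f=ip_t+p_{xx}+i|p|^2p_x .
\]
The loss of \cite{PPC} consists of the mean square of $f$ and the mean square of $u$ on the initial and lateral boundaries. We use
\begin{equation}\label{loss}
\Loss(p)=r_0+\int_0^Tr(t)\,dt,\qquad r_0=\|u(\cdot,0)\|_{H^1}^2,
\end{equation}
where
\begin{equation}\label{dens}
r(t)=\|f(\cdot,t)\|^2+\sum_{x\in\{0,L\}}\big(|u(x,t)|^2+|u_t(x,t)|^2\big)+|u_x(L,t)|^2 .
\end{equation}
All terms except the last are computed from the initial and Dirichlet data. We also need the running loss
\begin{equation}\label{run}
R(\tau)=e^{-\tau}r_0+\int_0^\tau e^{-(\tau-t)}r(t)\,dt\le\Loss(p).
\end{equation}

For training, divide $I$ into $\lceil L\rceil$ equal cells and $[0,T]$ into $\lceil T\rceil$ equal cells. Replacing each integral in \eqref{loss} by the $m$-point Gauss-Legendre rule on every cell gives the training loss $\Loss_m(p)$. It has $\lceil L\rceil\lceil T\rceil m^2$ collocation points and uses no value of $q$ in the interior of $Q$. We recall \cite[Theorem 19.3]{Tr} that, for a function holomorphic and bounded by $K$ within a fixed distance of a cell, the error of this rule is at most $CKe^{-cm}$. Here $C,c>0$ depend only on that distance.

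The networks in Theorem \ref{net} have two hidden layers:
\begin{equation}\label{nn}
p(x,t)=\sum_{j=1}^{N_2}c_j\tanh\Big(b_j+\sum_{k=1}^{N_1}W_{jk}\tanh(v_kx+v_k't+b_k')\Big).
\end{equation}
The $c_j$ are complex, so that $\re p$ and $\im p$ are the two outputs. All other parameters are real.

\section{Uniform analyticity of the exact periodic and rogue periodic waves}

Eq.~\eqref{cll} is the compatibility condition $U_t-V_x+[U,V]=0$ of the Lax pair
\begin{equation}\label{lax}
\Phi_x=U\Phi,\quad \Phi_t=V\Phi,\qquad
\Phi=\begin{pmatrix}\phi\\ \varphi\end{pmatrix},\quad
U=\begin{pmatrix}-i\lambda^2+\frac i4|q|^2&\lambda q\\ -\lambda\bar q& i\lambda^2-\frac i4|q|^2\end{pmatrix}.
\end{equation}
The matrix $V$ is given in \cite[(3.1)]{PPC}. We only use that it is polynomial in $\lambda,q,\bar q,q_x,\bar q_x$.

We recall the two elementary DTs \cite{ZGHZ,PPC}. Take the seed $q^{[0]}=Ae^{i(ax-(aA^2+a^2)t)}$ with $A,a$ real, take $\lambda=i\beta$ with $\beta$ real, and let $\Phi\ne0$ satisfy $\varphi=\bar\phi$. The one-fold DT gives the periodic waves and the solitons,
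\begin{equation}\label{dt1}
q^{[1]}=e^{i(A^2x/2-(aA^2+A^4/4)t)}\,\frac{q^{[0]}\bar\phi+2\beta\phi}{\phi}.
\end{equation}
For any solution $q$, any $\lambda$ with $\re\lambda\neq0$ and any $\Phi\neq0$, the two-fold DT gives the solution
\begin{equation}\label{dt2}
\tilde q=\frac{(\bar\lambda|\phi|^2+\lambda|\varphi|^2)\,q-2i(\lambda^2-\bar\lambda^2)\phi\bar\varphi}{\lambda|\phi|^2+\bar\lambda|\varphi|^2}.
\end{equation}
Applied to $q^{[0]}$, it gives the breathers. The determinant formula for the $(2n+1)$-fold DT represents \eqref{dt1} followed by $n$ steps \eqref{dt2}, up to a constant phase \cite[Sec.~2.3]{ZGHZ}. The rogue periodic wave of order $n$ in \cite{PPC} is its limit when $a<0$ and the $n$ spectral parameters tend to $\lambda_1=(\sqrt{-2a}+iA)/2$.

Let $\cA(\rho,K)$ be the set of functions on $\R^2$ that extend holomorphically to the tube $|\im x|,|\im t|<\rho$ with modulus at most $K$. Let $\cA$ be the union of these sets over $\rho,K>0$. By Cauchy's estimates, every derivative of a function in $\cA$ is bounded on $\R^2$. If $h$ has a holomorphic extension, then $\bar h$ has the extension $h^\sharp(x,t)=\overline{h(\bar x,\bar t)}$.

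\begin{proposition}\label{ana}
The periodic waves, solitons and breathers above, and the rogue periodic waves of every order, belong to $\cA$.
\end{proposition}

\begin{proof}
Let $q\in\cA(\rho,K)$ solve \eqref{cll}, and let $\lambda$ lie in a compact set $\Sigma$ disjoint from the imaginary axis. We claim that $\tilde q\in\cA(\rho',K')$, where $\rho',K'$ depend only on $\rho,K,\Sigma$ and not on $\Phi$.

The matrices $U,V$ are holomorphic, bounded and compatible on the tube of width $\rho/2$, so $\Phi$ extends to that tube. Fix a real point and rescale $\Phi$ so that $|\Phi|=1$ there. This does not change \eqref{dt2}. By Gronwall's inequality, on the polydisc of radius $\rho'$ about this point, $\Phi$ differs from its central value by $O(\rho')$, uniformly in the point and in $\Phi$. At the centre, the denominator $\lambda\phi\phi^\sharp+\bar\lambda\varphi\varphi^\sharp$ has real part $\re\lambda$. For small $\rho'$ its modulus is therefore at least $|\re\lambda|/2$ on the polydisc, while the numerator is bounded. This proves the claim.

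The same argument applies to \eqref{dt1}, whose denominator has modulus $1/\sqrt2$ at the centre. Since $\re\lambda_1\ne0$, the solutions whose limit is the rogue periodic wave of order $n$ all lie in one set $\cA(\rho'',K'')$. By Montel's theorem, so does the limit.
\end{proof}

We also record the long-time form of the first-order wave with $A=1$, $a=-1$, which is the family used for training in \cite{PPC}. Put $\kappa=\sqrt{16\beta^4+8\beta^2+9}$ and $\Theta=\frac\kappa4((4\beta^2-1)t-2x)$. The four polynomials in its explicit formula \cite[(3.15)--(3.16)]{PPC} have degree two, and their quadratic parts are multiples of $x^2+2xt+3t^2$. Dividing by this form gives
\begin{equation}\label{asym}
q=-e^{i(\Theta+x/2+3t/4)}\,\frac{\kappa+3-4\beta^2-2\beta(\kappa+1+4\beta^2)e^{-i\Theta}+O(1/t)}{\kappa+3+4\beta^2+4\beta e^{i\Theta}+O(1/t)}
\end{equation}
as $t\to\infty$ with $x$ bounded. The first derivatives of the remainders are also $O(1/t)$. Now $\kappa=3+O(\beta^2)$, and $\Theta+x/2+3t/4=-x$ at $\beta=0$. Hence, given $\eta_0>0$, for every sufficiently small $|\beta|$ and every bounded interval of $x$ there is $t_*$ such that
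\begin{equation}\label{near}
\big||q|-1\big|+|q_x/q+i|+|q_t/q|\le\eta_0\qquad(t\ge t_*).
\end{equation}

\section{The data-driven waves on long time intervals}

Let $P=i\partial_t+\partial_x^2$, and let $\Lambda$ be the square root of $-\partial_x^2$ on $I$ with Dirichlet conditions. For $w\in C^\infty(Q)$ vanishing at $x=0$ and $x=L$, put
\[
E(t)=(\Lambda w,w),\qquad H(t)=\|w_x\|^2=\|\Lambda w\|^2 .
\]
We write $\Delta_\tau=[\max(0,\tau-1),\tau]$. In Secs.~4.1 and 4.2, all constants $C,C_1,\dots$ are at most $\exp(cL^2)$, where $c$ depends only on the number $B$ or $M$ in the statement. In particular, they do not depend on $T$. Poincar\'e's inequality and interpolation give $\|w\|_{H^{1/2}}^2\le CE$ and $E\le CH$.

\subsection{The linear estimates}

Boundary observability and Carleman estimates for linear Schr\"odinger equations are classical \cite{Ma,BP}. We need a version that holds up to the final time, uniformly in that time, and gains one derivative over an $L^2$ source. We obtain it by combining a Carleman identity and two energy identities into one Lyapunov function.

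\begin{proposition}\label{lin}
Let $B\ge1$. Let $w\in C^\infty(Q)$ vanish at $x=0,L$ and satisfy $|Pw|\le B|w|+g$, with $g\ge0$ continuous. Put $D(t)=\|g\|^2+|w_x(L,t)|^2$. Then, for $0\le\tau\le T$,
\begin{equation}\label{linest}
E(\tau)+\int_0^\tau e^{-2(\tau-t)}\big(H+\|Pw\|^2\big)dt\le C\Big(e^{-2\tau}E(0)+\int_0^\tau e^{-2(\tau-t)}D\,dt\Big).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a weighted momentum.} Put $s=2B+2$, $\omega=s(x+x^2/2)$, $\psi=\omega'\ge s$ and $y=e^\omega w$. Then
\[
e^\omega Pw=(iy_t+y_{xx}+\psi^2y)-\cK y,\qquad \cK=2\psi\partial_x+s .
\]
The operator $\cK$ is skew-symmetric on $H_0^1$. With $J(t)=-\re(iy,\cK y)$, integration by parts gives
\begin{gather*}
-2\re(iy_t,\cK y)=J',\qquad -2\re(\psi^2y,\cK y)=4s\|\psi y\|^2,\\
-2\re(y_{xx},\cK y)=4s\|y_x\|^2-2\big[\psi|y_x|^2\big]_0^L .
\end{gather*}
Expand $\|e^\omega Pw\|^2$, and drop the square of the first bracket and the nonnegative term at $x=0$. This yields
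\[
J'+\|\cK y\|^2+4s\|y_x\|^2+4s\|\psi y\|^2\le2B^2\|y\|^2+CD .
\]
We have $2s\|\psi y\|^2\ge(2B^2+s^3)\|y\|^2$ and $\|\cK y\|^2+s^3\|y\|^2\ge2s|J|$. Also $H\le2\|y_x\|^2+2\|\psi y\|^2$. Therefore
\begin{equation}\label{J}
J'\le-2s|J|-H+CD .
\end{equation}

We can write $J=(w,\mathcal Mw)$ with $\mathcal M=ie^\omega\cK e^\omega$. This operator is symmetric and bounded from $H_0^1$ to $L^2$, hence by duality from $L^2$ to $H^{-1}$. Interpolation gives $|J|\le C_1E$, and we take $C_1\ge1$.

\emph{Step 2: an energy with growth rate at most $s$.} Since $w_t=-i\Lambda^2w-iPw$,
\[
E'\le2\sqrt H\,\big(B\|w\|+\sqrt D\big),\qquad (\|w\|^2)'\le(2B+1)\|w\|^2+D .
\]
Put $C_2=8C_1^2B^2$ and $F=J+2C_1E+C_2\|w\|^2$. Young's inequality gives $2C_1E'\le H+C_2\|w\|^2+CD$. Adding \eqref{J}, we find $F'\le(2B+2)C_2\|w\|^2+CD$. Thus
\begin{equation}\label{F}
F'\le sF+CD,\qquad |J|\le F,\qquad E\le F\le CE,\qquad F\le C_3H .
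\end{equation}

\emph{Step 3: the Lyapunov function.} Let $k=sC_3+1$ and
\[
\Psi=F+kJ\quad\text{if }J\ge0,\qquad \Psi=\frac{F^2}{F-kJ}\quad\text{if }J<0 .
\]
On the cone $|J|\le F$, this function is Lipschitz, is $C^1$ away from the vertex, and satisfies $F/(1+k)\le\Psi\le(1+k)F$. With $J_-=\max(-J,0)$ and $\vartheta=(1+kJ_-/F)^{-2}$, its partial derivatives are
\[
\Psi_F=\vartheta\,(1+2kJ_-/F),\qquad\Psi_J=k\vartheta .
\]
Both are positive and at most $1+2k$. Where $F>0$, \eqref{J} and \eqref{F} give
\[
\Psi'\le\vartheta\,\big(sF+2ksJ_--2ks|J|-kH\big)+CD\le-(1+k)^{-2}H+CD .
\]
Where $F=0$, we have $H=0$ and $\Psi$ is minimal, so the final inequality holds for almost every $t$. Integrating it gives
\[
E(\tau)+\int_0^\tau H\,dt\le C\Big(E(0)+\int_0^\tau D\,dt\Big).
\]
Apply this to $e^tw$, which satisfies the hypothesis with $B+1$ and $e^tg$. Since $\|Pw\|^2\le C(H+D)$, we obtain \eqref{linest}.
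\end{proof}

The quantities in \eqref{linest} do not bound $w$ pointwise, whereas the nonlinearity of \eqref{cll} contains a derivative. We bridge this gap with the smoothing and maximal estimates on the line \cite{KR,KPV1,KPV2}:
\begin{gather}
\|\partial_xe^{it\partial_x^2}h\|_{L_x^\infty L_t^2}\le c\|h\|_{H^{1/2}},\qquad
\Big\|\partial_x\int_0^te^{i(t-t')\partial_x^2}G(t')\,dt'\Big\|_{L_x^\infty L_t^2}\le c\|G\|_{L_x^1L_t^2},\label{kpv}\\
\|e^{it\partial_x^2}h\|_{L_x^4L_t^\infty}\le c\|h\|_{H^{1/4}}.\label{kr}
\end{gather}

\begin{lemma}\label{mixed}
Let $w\in C^\infty(Q)$ vanish at $x=0,L$. With the norms taken over $I\times\Delta_\tau$,
\[
\|w\|_{L_x^4L_t^\infty}^2+\big\||w|+|w_x|\big\|_{L_x^\infty L_t^2}^2\le CY,\qquad
Y=\sup_{\Delta_\tau}E+\int_{\Delta_\tau}\big(H+\|Pw\|^2\big)dt .
\]
\end{lemma}

\begin{proof}
Extend $w$ to an odd $2L$-periodic function of $x$, which is locally $H^2$. Multiply it by a smooth cutoff equal to $1$ on $I$ and supported in $(-1,L+1)$, and call the result $W$. Then
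\[
\sup_{\Delta_\tau}\|W\|_{H^{1/2}(\R)}^2+\int_{\Delta_\tau}\big(\|W\|_{H^1(\R)}^2+\|PW\|_{L^2(\R)}^2\big)dt\le CY,
\]
where the first term is estimated by interpolation. As $PW$ has bounded support in $x$, its $L_x^1L_t^2$ norm is at most $C\sqrt Y$. Duhamel's formula and \eqref{kpv} give the bound for $w_x$. The $L_x^\infty L_t^2$ bound for $w$ follows from $|w|^2\le LH$.

For the maximal norm, put $G(t)=e^{-it\partial_x^2}W(t)$ on $\Delta_\tau$. Extend it beyond each end point $t'$ of $\Delta_\tau$ by
\[
\hat G(\xi,t)=e^{-\langle\xi\rangle|t-t'|}\hat G(\xi,t'),\qquad\langle\xi\rangle=(1+\xi^2)^{1/2}.
\]
Then $\int_\R(\|G\|_{H^1}^2+\|G_t\|_{L^2}^2)\,dt\le CY$. Let $\tilde G(\nu)$ be the Fourier transform of $G$ in $t$. Since $\langle\nu\rangle^{3/2}\langle\xi\rangle^{1/2}\le\langle\nu\rangle^2+\langle\xi\rangle^2$, the Cauchy-Schwarz inequality gives $\int\|\tilde G(\nu)\|_{H^{1/4}}\,d\nu\le C\sqrt Y$. On $\Delta_\tau$ we have
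\[
W(t)=(2\pi)^{-1/2}\int e^{i\nu t}e^{it\partial_x^2}\tilde G(\nu)\,d\nu .
\]
Minkowski's inequality and \eqref{kr} finish the proof.
\end{proof}

\subsection{The error bound that is uniform in time}

\begin{theorem}\label{main}
Let $q\in C^\infty(Q)$ solve Eq.~\eqref{cll} with $|q|,|q_x|\le M$, where $M\ge1$. There is a constant $C_*\le\exp(c(M)L^2)$, depending only on $L$ and $M$, with the following property. If $p\in C^\infty(Q)$ and $\max_{[0,T]}R\le1/C_*$, in particular if $\Loss(p)\le1/C_*$, then
\begin{gather}
\|u(\tau)\|_{H^{1/2}}^2+\int_{\Delta_\tau}\|u\|_{H^1}^2\,dt\le C_*R(\tau)\qquad(0\le\tau\le T),\label{loc}\\
\sup_{0\le t\le T}\|u(t)\|_{H^{1/2}}^2+\int_0^T\|u\|_{H^1}^2\,dt\le C_*\Loss(p).\label{glob}
\end{gather}
\end{theorem}

\begin{proof}
\emph{Step 1: the error equation.} Subtracting the equations for $p$ and $q$ gives
\begin{equation}\label{err}
Pu+i|q|^2u_x=f-i(|p|^2-|q|^2)(q_x+u_x).
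\end{equation}
We remove the first-order term by the usual gauge transformation \cite{HO}, built from the exact solution only. Eq.~\eqref{cll} implies $(|q|^2)_t+(2\im(\bar qq_x)+\frac12|q|^4)_x=0$. So there is a real function $\alpha$ with
\[
\alpha_x=\tfrac12|q|^2,\qquad\alpha_t=-\im(\bar qq_x)-\tfrac14|q|^4 .
\]
Since $i\alpha_{xx}-\alpha_t-\alpha_x^2=iq\bar q_x$, the function $z=e^{i\alpha}u$ satisfies
\begin{equation}\label{z}
Pz=e^{i\alpha}\big[f+iq\bar q_xu-i(|p|^2-|q|^2)(q_x+u_x)\big].
\end{equation}
Using $\big||p|^2-|q|^2\big|\le2M|z|+|z|^2$ and $|u_x|\le|z_x|+M^2|z|/2$, we obtain
\[
|Pz|\le|f|+3M^2|z|+CZ,\qquad Z=(|z|+|z|^2)(|z|+|z_x|).
\]

\emph{Step 2: the linear part.} Let $\ell=(1-x/L)z(0,t)+(x/L)z(L,t)$ and $w=z-\ell$. By \eqref{dens} and the bounds on $\alpha_x,\alpha_t$,
\[
|\ell|^2+|\ell_x|^2+|\ell_t|^2+|w_x(L,t)|^2\le Cr(t).
\]
Hence Proposition \ref{lin} applies to $w$ with $B=3M^2$ and $D\le C(r+\|Z\|^2)$. The function $h=|u(0,t)|^2+|u(L,t)|^2$ satisfies $h'+h\le2r$ and $h(0)\le Cr_0$, so $h\le CR$. Also $E(0)\le Cr_0$. Define
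\[
\cZ(\tau)=\int_0^\tau e^{-2(\tau-t)}\|Z\|^2dt,\qquad
X(\tau)=\sup_{\Delta_\tau}(E+h)+\int_{\Delta_\tau}\big(H+\|Pw\|^2\big)dt .
\]
For $t\in\Delta_\tau$ we have $R(t)\le eR(\tau)$ and $\cZ(t)\le e^2\cZ(\tau)$. So \eqref{linest} gives
\begin{equation}\label{X}
X(\tau)\le C\big(R(\tau)+\cZ(\tau)\big).
\end{equation}

\emph{Step 3: the nonlinear part.} Apply Lemma \ref{mixed} to $w$ and use $|\ell|^2+|\ell_x|^2\le Ch$. H\"older's inequality on $I\times\Delta_\tau$ gives
\begin{equation}\label{Z}
\int_{\Delta_\tau}\|Z\|^2dt\le\big\||z|+|z|^2\big\|_{L_x^2L_t^\infty}^2\,\big\||z|+|z_x|\big\|_{L_x^\infty L_t^2}^2\le C\big(X(\tau)^2+X(\tau)^3\big).
\end{equation}

Suppose that $R\le\delta$ on $[0,T]$, and put $R_\eta=R+\eta$ with $0<\eta\le\delta$. We claim that $\cZ<R_\eta$ on $[0,T]$ if $\delta=1/C$ is small enough. This holds at time $0$. If it fails, let $\tau$ be the first time of equality. By \eqref{X}, $X(\tau)\le CR_\eta(\tau)\le2C\delta$. For small $\delta$, \eqref{Z} then gives $\int_{\Delta_\tau}\|Z\|^2dt\le R_\eta(\tau)/2$. Hence
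\[
\cZ(\tau)\le e^{-2}\cZ(\tau-1)+\tfrac12R_\eta(\tau)\le\big(e^{-1}+\tfrac12\big)R_\eta(\tau)<R_\eta(\tau),
\]
where the term $\cZ(\tau-1)$ is absent if $\tau\le1$. This contradiction proves the claim.

Letting $\eta\to0$, we get $\cZ\le R$ and $X\le CR$. This implies \eqref{loc}, because $u=e^{-i\alpha}(w+\ell)$ and $\alpha_x$ is bounded. Finally, sum \eqref{loc} over $\tau=T,T-1,\dots$ and use $\sum_{0\le j\le T}R(T-j)\le2\Loss(p)$. This gives \eqref{glob}.
\end{proof}

By Proposition \ref{ana}, each wave of Sec.~3 has one constant $C_*$ that serves for all $T$. So does any other solution with bounded $q$ and $q_x$, whether or not it is explicit. By \eqref{loc}, errors do not accumulate: the influence of a misfit at time $t$ on the squared error at time $\tau$ decays at least like $e^{-(\tau-t)}$.

Wide domains can be handled with measurements on interior lines.

\begin{corollary}\label{wide}
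Let $0=x_0<\dots<x_J=L$ with $1\le x_j-x_{j-1}\le L_0$. Replace the boundary terms in \eqref{dens} by $\sum_j(|u|^2+|u_t|^2+|u_x|^2)(x_j,t)$. Then \eqref{glob}, with $L^2$ in place of $H^{1/2}$, holds whenever $\Loss(p)\le1/C_*$, and $C_*$ depends only on $M$ and $L_0$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} on each strip and add. Each line is counted at most twice.
\end{proof}

\subsection{The data-driven rogue periodic waves from finitely many points}

\begin{theorem}\label{net}
Let $q\in\cA(\rho,K)$ solve Eq.~\eqref{cll}; for instance, let $q$ be a rogue periodic wave of any order. There are positive constants $\varepsilon_0,K_0,K_1,K_2,C$, depending only on $\rho,K,L$, with the following property. For $T\ge1$ and $0<\varepsilon\le\varepsilon_0$, put
\[
N=\lceil K_0\log(T/\varepsilon)\rceil,\qquad m=\lceil K_2N\rceil,
\]
and let $\mathcal N$ be the class of networks \eqref{nn} with
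\[
N_1\le K_1N(T+N),\quad N_2\le K_1N^2,\quad|v_k|+|v_k'|\le\frac\pi\rho,\quad\sum_k|W_{jk}|\le1,\quad\sum_j|c_j|\le e^{K_1N}.
\]
\begin{enumerate}
\item[(a)] Some $p\in\mathcal N$ has $\Loss_m(p)\le\varepsilon^2$.
\item[(b)] Every $p\in\mathcal N$ with $\Loss_m(p)\le2\varepsilon_0^2$ satisfies
\begin{gather*}
\sup_t\|u(t)\|_{H^{1/2}}^2+\int_0^T\|u\|_{H^1}^2dt\le C\big(\Loss_m(p)+\varepsilon^2\big),\\
\max_Q|u|^2\le CN\big(\Loss_m(p)+\varepsilon^2\big).
\end{gather*}
\end{enumerate}
\end{theorem}

The proof builds products from second differences of $\tanh$, as in \cite{DLM}. Discretized Cauchy integrals were used for a rational activation function in \cite{LXZ}.

\begin{proof}
Constants now depend on $\rho,K,L$. Put $\sigma=\pi/\rho$ and take $\varepsilon_0\le1/2$. For $|\im\zeta|\le\pi/4$ we have $|\tanh\zeta|\le1$ and $|\tanh'\zeta|\le2$, and therefore $|\im\tanh\zeta|\le2|\im\zeta|$.

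(a) Let $h$ be holomorphic and bounded on $|\im\zeta|<\rho$. For $S\ge1$, let $\Omega_S$ be the set $-1\le\re\zeta\le S+1$, $|\im\zeta|\le\rho/8$. For $\zeta\in\Omega_S$ and $N\ge2$, the residue theorem gives
\[
h(\zeta)=\frac\sigma{2\pi i}\oint h(\xi)\coth\big(\sigma(\xi-\zeta)\big)\,d\xi,
\]
where the contour bounds the rectangle $-N\le\re\xi\le\lceil S\rceil+N$, $|\im\xi|\le\rho/2$.

On the vertical sides the kernel is $\pm1+O(e^{-cN})$, and we replace it by $\pm1$. On the horizontal sides it equals $\tanh(\sigma(\re\xi-\zeta))$. There the integrand, as a function of $\re\xi$, extends holomorphically to distance $\rho/8$ with modulus at most $\sup|h|$. We apply the $N$-point Gauss rule on each unit interval. The result is a linear operator
\[
\Pi_Sh(\zeta)=a_0(h)+\sum_{k=1}^{N(\lceil S\rceil+2N)}a_k(h)\tanh\big(\sigma(\zeta-s_k)\big),\qquad s_k\in\R .
\]
The norms of the functionals $a_k$ sum to at most $C(S+N)$, and $|h-\Pi_Sh|\le C(S+N)e^{-cN}\sup|h|$ on $\Omega_S$.

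Apply $\Pi_L$ in $x$ and $\Pi_T$ in $t$, and put $\Gamma=C(L+N)(T+N)\ge2$. From
\[
q-\Pi_L\Pi_Tq=(q-\Pi_Lq)+\Pi_L(q-\Pi_Tq)
\]
we get $|q-\Pi_L\Pi_Tq|\le\Gamma e^{-cN}$ on $\Omega_L\times\Omega_T$. Group the terms of $\Pi_L\Pi_Tq$ by their factor in $x$. This writes it as a sum of $O(N^2)$ terms $ab$ or $iab$. Here $a$ is $1$ or a neuron in $x$, and $b$ is a real affine combination of neurons in $t$ whose coefficients have $\ell^1$ norm at most $\Gamma$. These $O(N(T+N))$ neurons form the first layer.

Let $\Xi(\zeta)=\tanh(1+\zeta)+\tanh(1-\zeta)$ and $\eta=e^{-N}\Gamma^{-2}$. By Taylor's formula, on $\Omega_L\times\Omega_T$,
\[
\frac{\Xi(\eta(a+b))-\Xi(\eta(a-b))}{4\eta^2\tanh''(1)}=ab+O(\eta^2\Gamma^4)=ab+O(e^{-2N}).
\]
So each product costs four neurons in the second layer, with $\sum_k|W_{jk}|\le2\eta\Gamma\le1$.

Since $T/\varepsilon\le e^{N/K_0}$, for large $K_0$ and $K_1$ the resulting network lies in $\mathcal N$ and satisfies $|p-q|\le Ce^{-c'N}$ on $\Omega_L\times\Omega_T$. The constants $C,c'>0$ do not depend on $K_0$. By Cauchy's estimates, every integrand in \eqref{loss} is at most $Ce^{-2c'N}$. The Gauss weights are positive, so $\Loss_m(p)\le CTe^{-2c'N}\le\varepsilon^2$ for large $K_0$.

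(b) Let $p\in\mathcal N$ and $|\im x|,|\im t|<\rho/8$. The arguments of the first layer have imaginary parts at most $\pi/8$ in modulus, and those of the second layer at most $\pi/4$. Hence $p\in\cA(\rho/8,e^{K_1N})$. The integrands $ff^\sharp,uu^\sharp,\dots$ of \eqref{loss} are then holomorphic and bounded by $Ce^{6K_1N}$ on the tube of width $\rho/16$. For large $K_2$,
\[
|\Loss(p)-\Loss_m(p)|\le CTe^{6K_1N-cm}\le\varepsilon^2 .
\]
If $3\varepsilon_0^2\le1/C_*$, Theorem \ref{main} gives the first inequality.

For the second, split the cosine series of $u(\cdot,t)$ at an index $j\ge2$. This gives the Brezis-Gallou\"et type inequality
\[
\|u\|_{L^\infty}^2\le C\big(\|u\|_{H^{1/2}}^2\log j+\|u\|_{H^1}^2/j\big).
\]
Use $\|u\|_{H^1}\le Ce^{K_1N}$ and take $j=\lceil e^{2K_1N}\varepsilon^{-2}\rceil$.
\end{proof}

Thus any network within $\varepsilon^2$ of the least training loss has error $O(\varepsilon)$ in the norms of \eqref{glob}, and pointwise error $O(\varepsilon\sqrt{\log(T/\varepsilon)})$. The problem has $O(TN^2)$ collocation points and $O(N^3(T+N))$ parameters. Noise in the data of size $O(\varepsilon)$, measured in the norm defining $\Loss_m$, changes $\Loss_m^{1/2}$ by $O(\varepsilon)$, so for small $\varepsilon$ it does not affect the conclusion.

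\subsection{The data-driven rogue periodic wave with Dirichlet data only}

We now remove the datum $q_x(L,t)$ and consider
\[
\Loss_D(p)=\|u(\cdot,0)\|_{H^2}^2+\sum_{x\in\{0,L\}}\|u(x,\cdot)\|_{H^2(0,T)}^2+\int_0^T\big(\|f\|^2+\|f_t\|^2\big)dt .
\]

\begin{theorem}\label{dir}
Let $q\in\cA$ solve Eq.~\eqref{cll}.
\begin{enumerate}
\item[(a)] There is $C=C(q,L)$ such that $\sup_t\|u(t)\|_{H^2}^2\le Ce^{CT}\Loss_D(p)$ whenever the right side is less than $1$.
\item[(b)] Suppose that $\theta=\sqrt3L$ satisfies
\begin{equation}\label{len}
\theta\sin\theta+1-\cos\theta<0 .
\end{equation}
There are $\gamma,\eta_0>0$, depending only on $L$, with the following property. Let $q$ satisfy \eqref{near} on $I$, and let $k\ge2$. Then there is $c_k>0$ such that, for all $T\ge1$ and $\eta>0$, some tanh network has $\varepsilon:=\|u(\cdot,0)\|_{C^k}\in(0,\eta)$ and
\begin{gather*}
\|f\|_{C^k(Q)}+\|u(0,\cdot)\|_{C^k}+\|u(L,\cdot)\|_{C^k}\le\eta\varepsilon,\\
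\|u(\cdot,t)\|\ge c_ke^{\gamma t}\varepsilon\qquad(0\le t\le T).
\end{gather*}
\end{enumerate}
\end{theorem}

\begin{proof}
(a) This is an energy argument of the kind used in \cite{BKMM}. Let $\ell$ interpolate $u(0,t)$ and $u(L,t)$ linearly in $x$. Put $w=u-\ell$ and $Y=\|w\|^2+\|w_t\|^2$. Sobolev's inequality in $t$ gives
\[
\sup_t\big(\|f\|^2+\|\ell\|_{H^1}^2+\|\ell_t\|_{H^1}^2\big)\le C\Loss_D .
\]
As long as $\|u\|_{H^2}\le1$, the functions $p$ and $p_x$ are bounded. Then \eqref{err} and interpolation give $\|u\|_{H^2}^2\le C(Y+\Loss_D)$ and $Y(0)\le C\Loss_D$. By \eqref{err} and its time derivative, both $y=w$ and $y=w_t$ satisfy
\[
\big\|Py+i|p|^2y_x\big\|^2\le C\big(Y+\Loss_D+\|f_t\|^2+\|\ell_{tt}\|^2\big).
\]
They vanish at $x=0,L$, so $2\re(|p|^2y_x,y)=-\int(|p|^2)_x|y|^2dx$. Hence $Y'$ is bounded by a multiple of the same right side. Gronwall's inequality and continuity in $t$ prove (a).

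(b) \emph{Step 1: the linearized equation.} Set $f=0$ in \eqref{z} and keep the linear terms. Replace $\alpha$ by $\alpha-\vartheta(t)$, where $\vartheta$ is smooth and equals $\alpha(0,t)+\arg q(0,t)$ for $t\ge t_*$. For $z=e^{i(\alpha-\vartheta)}u$ we obtain
\begin{equation}\label{linz}
Pz=\big(\vartheta'+2\im(\bar qq_x)\big)z-iqq_xe^{2i(\alpha-\vartheta)}\bar z,\qquad z(0,t)=z(L,t)=0 .
\end{equation}
For $t\ge t_*$, \eqref{near} gives $\im(\bar qq_x)=-1+O(\eta_0)$, $\vartheta'=\frac34+O(\eta_0)$ and $qe^{i(\alpha-\vartheta)}=e^{-ix/2}+O(\eta_0)$. So \eqref{linz} becomes
\[
z_t=\cL z+\mathcal B(t)z,\qquad\cL z=i\big(z_{xx}+\tfrac54z+e^{-ix}\bar z\big),\qquad\|\mathcal B(t)\|\le C\eta_0 .
\]
We regard $L^2(I)$ as a real Hilbert space. The operator $\cL$, with domain $H^2\cap H_0^1$, is a skew-adjoint operator plus one of norm $1$, and it has compact resolvent.

\emph{Step 2: an unstable eigenvalue.} Write $z=e^{-ix/2}(\zeta_1+i\zeta_2)$ with $\zeta_1,\zeta_2$ real. For real $\mu$, the equation $\cL z=\mu z$ reads
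\[
\mu\zeta_1=-\zeta_2''+\zeta_1',\qquad\mu\zeta_2=\zeta_1''+\zeta_2'+2\zeta_1 .
\]
For solutions vanishing at $0$, let $\mathcal D(\mu,L)$ be the determinant of the map $(\zeta_1',\zeta_2')(0)\mapsto(\zeta_1,\zeta_2)(L)$. The number $2$ is not an eigenvalue for any $L>0$, and $\mathcal D(2,L)\sim L^2$ as $L\to0$. Hence $\mathcal D(2,L)>0$.

For $\mu=0$ we have $\zeta_2'=\zeta_1+\zeta_2'(0)$ and $\zeta_1''+3\zeta_1=-\zeta_2'(0)$. Solving,
\[
\mathcal D(0,L)=\det\begin{pmatrix}\frac{\sin\theta}{\sqrt3}&-\frac{1-\cos\theta}3\\[3pt]\frac{1-\cos\theta}3&\frac{2\theta+\sin\theta}{3\sqrt3}\end{pmatrix}=\frac29(\theta\sin\theta+1-\cos\theta)<0 .
\]
So $\cL$ has an eigenvalue $\mu\in(0,2)$. Let $y_*$ be a unit vector with $\cL^*y_*=\mu y_*$.

\emph{Step 3: a resolvent bound.} Choose $\gamma\in(0,\mu)$ so that the line $\re\lambda=\gamma$ contains no eigenvalue of the complexification of $\cL$. On pairs $(z,\bar z)$ this complexification is $\cL_0+\cL_1$, where $\cL_0=\mathrm{diag}(i,-i)(\partial_x^2+\frac54)$, and $\cL_1$ is bounded and off-diagonal.

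On the line, both blocks of $(\lambda-\cL_0)^{-1}$ have norm at most $1/\gamma$, and one of them is $O(1/|\im\lambda|)$ as $|\im\lambda|\to\infty$. Hence $((\lambda-\cL_0)^{-1}\cL_1)^2\to0$ in norm. A Neumann series for large $|\im\lambda|$, and continuity elsewhere, show that $(\lambda-\cL)^{-1}$ is bounded on the line. By Plancherel's theorem,
\begin{equation}\label{pl}
\|y\|_{L^2_{x,t}}\le C\|y_t-(\cL-\gamma)y\|_{L^2_{x,t}}
\end{equation}
for smooth $y$ that vanishes at $x=0,L$ and has compact support in $t$.

\emph{Step 4: growth.} The evolution of \eqref{linz} from time $0$ to $t_*$ is an isomorphism of $L^2(I)$. By density, we can choose $z(0)\in C_c^\infty(0,L)$ with $\re(z(t_*),y_*)\ge\frac12\|z(t_*)\|>0$. This solution is smooth. Indeed, each $\partial_t^jz$ solves the same equation with a source formed from lower time derivatives, and with initial value in $C_c^\infty(0,L)$. By induction $z\in C^\infty([0,\infty);H^2\cap H_0^1)$, and the equation gives the regularity in $x$.

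Put $y(t)=e^{-\gamma t}z(t_*+t)$ and let $\tau\ge2$. Apply \eqref{pl} to $\chi(t)y$, where $\chi$ is supported in $(0,\tau)$, equals $1$ on $[1,\tau-1]$ and has $|\chi'|\le2$. For small $\eta_0$ the term $\mathcal B\chi y$ is absorbed. Since $|(\|y\|)'|\le C\|y\|$, we obtain
\[
\|y\|_{L^2(I\times(0,\tau))}\le C\big(\|y(0)\|+\|y(\tau)\|\big).
\]
The function $j=\re(y,y_*)$ satisfies $j'=(\mu-\gamma)j+\re(\mathcal By,y_*)$. Multiply by $e^{-(\mu-\gamma)t}$, integrate, and use the Cauchy-Schwarz inequality:
\[
\tfrac12\|y(0)\|\le j(0)\le\|y(\tau)\|+C\eta_0\big(\|y(0)\|+\|y(\tau)\|\big).
\]
If $C\eta_0\le1/4$, then $\|y(\tau)\|\ge\|y(0)\|/5$ for all $\tau\ge2$. As $\|z(t)\|$ never vanishes, $\|z(t)\|\ge ce^{\gamma t}$ for all $t\ge0$.

\emph{Step 5: the network.} Fix $T$ and put $p_\delta=q+\delta e^{-i(\alpha-\vartheta)}z$. This function has exactly the Dirichlet data of $q$, and its residual is $O(\delta^2)$ in $C^k(Q)$. Its initial error in $C^k$ is a multiple of $\delta$ that does not depend on $T$. For small $\delta$ it satisfies all the required inequalities strictly. Tanh networks are dense in $C^{k+2}(Q)$ \cite[Theorem 4.1]{Pi}, so some network satisfies them too.
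\end{proof}

Condition \eqref{len} holds for the length $L=24$ used in \cite{PPC}. Indeed, $24\sqrt3-13\pi\in(\pi/6,\pi/2)$, so $\sin\theta<-1/2$. By \eqref{asym}, part (b) therefore applies on $[-12,12]$ to the first-order rogue periodic wave for all sufficiently small $|\beta|$. For these waves the best constant in (a) lies between two growing exponentials in $T$.

The lower bound also holds for the loss of \cite{PPC}, whatever weights are put on the residual and the Dirichlet terms. It persists if the zero-curvature residual $U_t-V_x+[U,V]$ of $p$ is added or used in place of $f$. This matrix is affine in $p_t,\bar p_t$ and vanishes when $f=0$. So its entries are combinations of $f$ and $\bar f$ with coefficients polynomial in $\lambda,p,\bar p$.

\section{Conclusion}

We have shown that one additional boundary trace makes the PINN loss for the CLL equation stable uniformly in time. Rogue periodic waves of every order, and the periodic, soliton and breather waves, are then recovered to any accuracy on any time interval by the near-minimizers of a training problem of almost linear size. With Dirichlet data alone, errors can be amplified exponentially, and the zero-curvature constraint does not prevent this. This answers the long-time question of \cite{PPC} as far as stability, approximation and sampling are concerned.

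The results have several limits. The trace $q_x(L,t)$ is extra information: it is available for exact or measured waves, but not in a pure Dirichlet problem. We report no computations, and we do not prove that L-BFGS or any other optimizer finds a near-minimizer. The constant $\exp(c(M)L^2)$ is too large to certify a practical computation at $L=24$, and Corollary \ref{wide} removes the dependence on $L$ only by using interior data. The range of $\beta$ in the lower bound is not computed, so we do not claim that it contains the value $\beta=-0.02$ of \cite{PPC}; nor does that bound cover losses that use data on the Lax eigenfunctions. The convergence of training and the optimal dependence on $L$ remain open.

\end{document}
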